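# Peer Expectation in Robust Forecast Aggregation: The Optimal Regret for C.I.I.D. Forecasters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two forecasters each report the probability of an event and an expectation of the other's report. For conditionally independent and identically distributed (c.i.i.d.) signals, Kong (2024) proved that every aggregator has regret at least 0.00144, and estimated numerically that 0.00211 is achievable. We close this gap. The optimal regret is given by an explicit four-variable optimization, equals 0.001502 to six decimal places, and is attained by an explicit aggregator. Without identical distributions the optimal regret is strictly larger, above 0.001544. We also show that one more level of expectation gives zero regret for any two conditionally independent forecasters, and that the optimal regret for $n$ c.i.i.d. forecasters is $\Theta(n^{-2})$.

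## 1 Introduction

Two forecasters with conditionally independent evidence both announce a 60% chance of rain. If their common prior was 72%, the pooled evidence gives 47%. If it was 90%, the pooled evidence gives 20%. An aggregator who does not know the prior cannot tell these situations apart.

Arieli, Babichenko and Smorodinsky [1] measure the cost of this ignorance by the *regret*: the worst-case expected squared distance between the aggregator's output and the pooled Bayesian posterior. For two conditionally independent forecasters they prove a lower bound of about 0.0225. Kong [8] also asks each forecaster for a *peer expectation*, her expectation of the other's forecast. This reduces the regret by an order of magnitude, but the optimal regret was left open, even for c.i.i.d. signals.

### 1.1 Summary of Results & Techniques

**Two C.I.I.D. Forecasters.** Our main result, Theorem 1, determines the optimal regret exactly. The proof relies on no numerical optimization. Its numerical content is elementary estimates and the evaluation of explicit functions at four given points.

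**Conditionally Independent.** We raise the lower bound to 0.001544 (Proposition 7), which separates this setting from the c.i.i.d. one. We do not improve the upper bound here.

**Many C.I.I.D.** The regret was known to vanish for each fixed information structure. We determine its order uniformly over structures (Proposition 8).

**Higher Levels.** The regret on each fixed structure was known to vanish as the level of expectation tends to infinity. We show that it is already zero at level 3 (Proposition 9).

| Setting | Kong [8] | This paper |
|---|---|---|
| 2 c.i.i.d. | between 0.00144 and 0.00211\* | exactly $\Phi_*^{-2}\approx 0.001502$ |
| 2 conditionally independent | between 0.00144 and 0.00255\* | above 0.001544 |
| $n$ c.i.i.d. | $\to0$ for a fixed structure | $\Theta(n^{-2})$ in the worst case |
| 2 conditionally independent, level $\ell$ | $\to 0$ as $\ell\to\infty$ | $0$ for $\ell\ge3$ |

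*Table 1: Optimal regret. A star marks a numerical estimate.*

**Insight Behind the Aggregator.** Each prior consistent with a report limits how far the output can be from the corresponding posterior. Our aggregator estimates the prior and then caps its forecast by these limits. The estimate is tuned to be exactly right on the second report produced by the hardest structure, so that structure causes regret on only one report.

**Main Techniques.** The difficulty is that a structure can cause regret on many reports at once. We bound each error by a power of the distance between forecast and prior, and sum these bounds by Cantelli's inequality. The power bounds come from a convexity property in log-odds coordinates.

### 1.2 Related Work

**One-shot Robust Forecast Aggregation.** With forecasts alone, Guo et al. [7] and Chen, Peng and Tang [3] obtain regret about 0.0226 by computation, close to the lower bound of [1]. Frongillo et al. [6] study additional queries in a different model, where the target is a sum of independent signals.

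**Second Order Belief.** Prelec, Seung and McCoy [11] and Palley and Soll [9] aggregate using predictions of others' answers. Pan, Chen and Kong [10] study the robust version for binary decisions. The closest work is [8]. From it we take the model, the linear relation between forecasts and peer expectations, the recovery of the prior from distinct forecasts, and the idea of a truncated linear proxy for the prior. Lower bounds from two structures sharing a report are due to [1, 8]. Our use of weighted AM–GM is the standard duality of geometric programming [5].

**Higher Order Belief.** Samet [12] relates limits of iterated expectations to the common prior. Chen, Mueller-Frank and Pai [2] aggregate information using higher order beliefs.

## 2 Model

**Forecasts.** An information structure $Q$ is a joint distribution of an outcome $W\in\{0,1\}$ and finitely valued signals $S_1,S_2$ that are independent given $W$. It is c.i.i.d. if the signals also have the same conditional distributions. The prior is $\mu=\Pr[W=1]\in(0,1)$. Agent $i$ knows $Q$ and reports $f_i=\Pr[W=1\mid S_i]$.

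**Peer Expectation.** The agents also report $p_1=\mathbb E[f_2\mid S_1]$ and $p_2=\mathbb E[f_1\mid S_2]$.

**Aggregator.** An aggregator $a$ maps $(f_1,f_2,p_1,p_2)$ to $[0,1]$. With $f^*=\Pr[W=1\mid S_1,S_2]$, its regret on $Q$ is $L(a,Q)=\mathbb E_Q(a-f^*)^2$. The optimal regret of a class of structures is $\inf_a\sup_Q L(a,Q)$.

## 3 Two Conditionally Independent Agents

### 3.1 Useful Observations

Let $q_i(b)=\Pr[f_i=b]$. Bayes' rule gives $\Pr[f_i=b\mid W=1]=q_i(b)b/\mu$ and $\Pr[f_i=b\mid W=0]=q_i(b)(1-b)/(1-\mu)$. Conversely, any two finitely supported laws on $[0,1]$ with mean $\mu$ define a structure in this way. Put
$$\rho_i=\frac{\operatorname{Var}f_i}{\mu(1-\mu)},\qquad \tau_i=1-\rho_i=\frac{\mathbb E f_i(1-f_i)}{\mu(1-\mu)} .$$
Conditioning on $W$ gives, as in [8],
$$p_1=\mu+\rho_2(f_1-\mu),\qquad p_2=\mu+\rho_1(f_2-\mu),\qquad f^*=\frac{(1-\mu)f_1f_2}{(1-\mu)f_1f_2+\mu(1-f_1)(1-f_2)},\tag{1}$$
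and
$$\Pr[f_1=b_1,f_2=b_2]=q_1(b_1)q_2(b_2)\Big(1+\frac{(b_1-\mu)(b_2-\mu)}{\mu(1-\mu)}\Big).$$

**Notation.** In the c.i.i.d. setting we drop the index $i$. For $b\in(0,1)$ let
$$v=b(1-b),\qquad \kappa=\frac{(\mu-b)^2}{\mu(1-\mu)},\qquad K=1+\kappa,$$
$$N(b,\mu)=b^2(1-\mu)+(1-b)^2\mu=\mu(1-\mu)K,\qquad z=z(b,\mu)=\frac{b^2(1-\mu)}{N(b,\mu)}.$$
Both agents forecast $b$ with probability $q(b)^2K$. In that event $f^*=z$, and both peer expectations equal $b+d$ with $d=\tau(\mu-b)$. Direct calculation gives
$$z(b,\mu)-z(b,\hat\mu)=\frac{v^2(\hat\mu-\mu)}{N(b,\mu)N(b,\hat\mu)},\qquad\frac{(b-z)\sqrt K}{d}=\frac{v}{\tau\mu(1-\mu)\sqrt K}.\tag{2}$$

For $0<b<\mu<\mu'<1$, let $z',K'$ be the values of $z,K$ at $(b,\mu')$. Then $z'<z<b$. For $\rho\in(0,1)$ define
$$U=\frac1{(z-z')\sqrt K},\qquad V=\frac{(b-z')\sqrt{K'}}{(\mu-b)(z-z')},\qquad \Phi(b,\mu,\mu',\rho)=U+\frac{\kappa U}{\rho}+\frac V{1-\rho}.$$
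Let $\Phi_*=\inf\Phi$ and $\varepsilon=1/\Phi_*$.

**Theorem 1.** *The optimal regret for two c.i.i.d. agents is exactly $\Phi_*^{-2}$, and $0.0015018<\Phi_*^{-2}<0.0015020$. The aggregator of Definition 3 attains it.*

The following claim is proved in Appendix A.2.

**Claim 2.** *We have $25.8028<\Phi_*<25.804$, so $\varepsilon>0.03875$. The infimum is attained at a point $(b,\mu,\mu',\rho_0)$ with*
$$0.108\le\rho_0\le0.115,\qquad \mu-b\ge\rho_0\mu,\qquad (1-\rho_0)(\mu-b)\le b(\mu'-b)/\mu'.$$

We also need one moment inequality. Write $c_\alpha=\alpha^\alpha(1-\alpha)^{1-\alpha}$. For $0<\alpha\le\frac12$ and $\rho>0$,
$$\sum_{b<\mu}q(b)\,(\kappa/\rho)^\alpha\le c_\alpha.\tag{3}$$
To see this, note that $X=(\mu-f)/\sqrt{\operatorname{Var}f}$ has mean 0 and variance 1, and $X^2=\kappa/\rho$. Let $P=\Pr[X>0]$ and $y=\mathbb E[X\mid X>0]$. Then $1\ge Py^2+(Py)^2/(1-P)$, which gives Cantelli's bound $P\le1/(1+y^2)$. By Jensen's inequality, the sum is at most $y^{2\alpha}/(1+y^2)\le c_\alpha$.

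### 3.2 Upperbound for C.I.I.D.

**Definition 3 (Capped Proxy Aggregator).** If a forecast is 0 or 1, output it. Otherwise, if $f_1\ne f_2$, compute $\rho=(p_1-p_2)/(f_1-f_2)$ and $\mu=(p_1-\rho f_1)/(1-\rho)$, and output $f^*$. If $f_1=f_2=b$, let $d=p_1-b$.

- If $d=0$, output $b$.
- If $d>0$, output $\min\{a_{\rm prox},a_{\rm cap}\}$, where
$$a_{\rm cap}=\inf_{b<\mu'<1}\Big\{z'+\frac{\varepsilon(b-z')\sqrt{K'}}d\Big\},\qquad a_{\rm prox}=z(b,\hat\mu),\qquad\hat\mu=\min\Big\{b+\frac d{1-\hat\rho},\,0.95\Big\}.$$
Here $\hat\rho=\rho_0$ for $b\le\frac12$, and $\hat\rho=\frac16$ for $b>\frac12$.
- If $d<0$, output one minus the output for $(1-b,-d)$.

**Proof sketch.** The cap prevents the output from being too high. For large $\rho$ or extreme $\mu$, the same bound also prevents it from being too low. In the remaining range, we sum the errors on each side of the prior separately, using (3).

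In the next three claims, $a_{\rm cap}$ and $a_{\rm prox}$ are evaluated at $d=\tau(\mu-b)$. An error $e(b)$ is *$(\alpha,\eta)$-small at $\mu$* if
$$\sqrt K\,e(b)\le\varepsilon\eta\,c_\alpha^{-1}(\kappa/\rho)^\alpha\qquad\text{for all }b\in(0,\mu).$$
It is *$\eta$-small* if this holds for some $\alpha\in[0.4,0.5]$. Write $\delta=|\rho-\rho_0|$. The proofs are in Appendix A.

**Claim 4.** *If $\rho\ge0.225$ or $|2\mu-1|\ge0.9$, then $z-a_{\rm cap}\le\varepsilon(b-z)\sqrt K/d$ for all $b\in(0,\mu)$.*

**Claim 5.** *Let $0<\rho\le0.225$. The error $z-a_{\rm cap}$ has the following properties.*

1. *It is $\varphi$-small at every $\mu$, where $\varphi=\varphi(\rho)$ satisfies $1-\varphi^2\ge17.6\,\delta^2$. If $\rho\le\rho_0$, then $1-\varphi^2\ge26\,\delta^2$.*
2. *If $0.5\le\mu\le0.705$, it is $\eta_L$-small at $\mu$ and $\eta_R$-small at $1-\mu$, for some $\eta_L,\eta_R$ with $\eta_L^2+\eta_R^2\le1$ and $\eta_R\le0.65$.*
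3. *If $\mu\le0.295$, it is $\big(\frac12,\,14.2\sqrt\rho\,(0.108-\rho)_+\big)$-small at $\mu$.*

**Claim 6.** *Let $0<\rho\le0.225$ and $\alpha\in[0.4,0.5]$. The error $|a_{\rm prox}-z|$ is $(\alpha,\zeta)$-small at $\mu$, where one may take*

- *$\zeta=0.89$ if $\mu\le0.95$;*
- *$\zeta=0.65$ if $\mu\le0.705$;*
- *$\zeta=7.44\rho^{0.4}\delta$, which is at most $0.48$, if $\mu\le\frac12$;*
- *$\zeta=7.3\sqrt\rho\,\delta$ if $\mu\le\frac12$ and $\alpha=\frac12$.*

**Proof of the upper bound in Theorem 1.** Fix a c.i.i.d. structure. If $\rho\in\{0,1\}$ there is no regret. Otherwise, (1) shows that regret arises only when $f_1=f_2=b\notin\{0,\mu,1\}$, so
$$L(a,Q)=\sum_b q(b)^2K(a-z)^2 .$$
The aggregator is symmetric under exchanging the two outcomes, so assume $\mu\ge\frac12$. We treat a forecast $b>\mu$ as the *mirrored* forecast $1-b$ under the prior $1-\mu$. For a forecast below its prior,
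$$a-z\le a_{\rm cap}-z\le\varepsilon(b-z)\sqrt K/d,\qquad |a-z|\le\max\{|a_{\rm prox}-z|,\;z-a_{\rm cap}\}.\tag{4}$$

*Case 1: $\rho\ge0.225$ or $\mu\ge0.95$.* We show that every forecast, mirrored or not, satisfies $|a-z|\le\varepsilon(b-z)\sqrt K/d$. By (4) and Claim 4, it remains to bound $z-a_{\rm prox}$.

This difference is nonpositive when $\hat\mu$ is at most the prior. The only other possibility is a mirrored forecast with prior $\mu_1\le0.05$ and $\rho<\rho_0$. Then $0<\hat\mu-\mu_1\le0.05\cdot0.115/0.885<\varepsilon$ and $N(b,\hat\mu)\ge v$. So (2) gives $z-a_{\rm prox}\le\varepsilon v/N(b,\mu_1)\le\varepsilon(b-z)\sqrt K/d$.

By (2) and the formula for $\tau$,
$$L(a,Q)\le\varepsilon^2\sum_b\Big(\frac{q(b)\,b(1-b)}{\tau\mu(1-\mu)}\Big)^2\le\varepsilon^2 .$$

In the remaining cases $\rho\le0.225$. Let $A_L$ and $A_R$ be the sums of $q(b)\sqrt K|a-z|/\varepsilon$ over $b<\mu$ and $b>\mu$ respectively. It suffices to show $A_L^2+A_R^2\le1$. By (3) and (4), each sum is at most $\max\{\eta,\zeta\}$, with $\eta$ from Claim 5 and $\zeta$ from Claim 6.

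*Case 2: $0.705\le\mu\le0.95$.* Here
$$A_L\le\max\{0.89,\varphi\},\qquad A_R\le\sqrt\rho\,\max\{7.3\delta,\ 14.2(0.108-\rho)_+\}\le0.41 .$$
We have $0.89^2+0.41^2<1$. Also $A_R^2\le12\delta^2$ for $\rho\ge\rho_0$, and $A_R^2\le24\delta^2$ for $\rho\le\rho_0$. Hence $\varphi^2+A_R^2\le1$ as well.

*Case 3: $0.5\le\mu\le0.705$.* With $\zeta=7.44\rho^{0.4}\delta$,
$$A_L\le\max\{0.65,\min(\varphi,\eta_L)\},\qquad A_R\le\max\{\zeta,\eta_R\}\le0.65 .$$
If $A_L\le0.65$ we are done. Otherwise $A_L^2\le\min(\varphi^2,\eta_L^2)\le1-A_R^2$, because $\zeta^2\le17\delta^2\le1-\varphi^2$ and $\eta_R^2\le1-\eta_L^2$. ∎

### 3.3 Lowerbound

Suppose two structures produce the same report with probabilities $P,P'$ and optimal forecasts $z,z'$. An aggregator with regret at most $R$ on both must answer within $\sqrt{R/P}$ of $z$ and within $\sqrt{R/P'}$ of $z'$. Hence
$$\sqrt R\ge\frac{|z-z'|}{P^{-1/2}+P'^{-1/2}}.\tag{5}$$

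**Proof of the lower bound in Theorem 1.** Take the point of Claim 2 and put $d=(1-\rho_0)(\mu-b)$.

In $Q$, the forecast is $b$ with probability $\rho_0/(\rho_0+\kappa)$, and $\mu+\rho_0\mu(1-\mu)/(\mu-b)$ otherwise. The second value is at most 1 by Claim 2. This law has mean $\mu$ and $\rho=\rho_0$.

In $Q'$, the forecast has mean $\mu'$ and takes values in $\{0,b,1\}$. Its mass at $b$ is $q'=\tau'\mu'(1-\mu')/v$, where $\tau'=d/(\mu'-b)$. Claim 2 gives $\tau'\mu'\le b$. So $q'(1-b)\le1-\mu'$ and $q'b\le\mu'$, and this law exists.

Both structures produce the report $(b,b,b+d,b+d)$. By (2), its probabilities satisfy
$$P^{-1/2}=\frac{1+\kappa/\rho_0}{\sqrt K},\qquad P'^{-1/2}=\frac{(b-z')\sqrt{K'}}{d}.$$
Thus (5) reads $\sqrt R\ge1/\Phi_*$. ∎

**Proposition 7.** *The optimal regret for two conditionally independent agents is at least $208/134675>0.001544$.*

**Proof.** Let $\mu=0.3$. Agent 1's forecast takes values in $\{0,0.07,1\}$ and has $\tau_1=0.2$. This law exists because $\tau_1\mu\le0.07$. Agent 2's forecast takes two values and has $\rho_2=52/115$. One value is $0.93$, with mass $1040/5387$, and the other is about $0.149$.

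The report $(0.07,\,0.93,\,0.196,\,0.804)$ then has probability $208/5387$ and optimal forecast $0.7$. Exchanging both the agents and the outcomes gives a structure with the same report, the same probability, and optimal forecast $0.3$. Apply (5). ∎

### 3.4 Extension: Many C.I.I.D. Agents

Now each of $n$ c.i.i.d. agents reports her forecast and her expectation of the others' average forecast. The latter is $p_i=\mu+\rho(f_i-\mu)$.

**Proposition 8.** *The optimal regret for $n$ c.i.i.d. agents is $\Theta(n^{-2})$.*

The upper bound is achieved by the $n$-agent aggregator of [8]. The proof is in Appendix A.6.

## 4 Higher Level Expectations

The level 3 expectations are $p_1^{(3)}=\mathbb E[p_2\mid S_1]$ and $p_2^{(3)}=\mathbb E[p_1\mid S_2]$.

**Proposition 9.** *With expectations up to level 3, one aggregator has zero regret on every conditionally independent structure.*

**Proof.** If a forecast is 0 or 1, output it. Otherwise $\rho_1,\rho_2<1$, and by (1) it suffices to recover $\mu$. Applying (1) twice gives $p_i^{(3)}=\mu+\rho_1\rho_2(f_i-\mu)$.

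If $f_1\ne f_2$, these two equations determine $\rho_1\rho_2$ and then $\mu$. If $f_1=f_2=b$, then
$$(p_1-b)(p_2-b)=\tau_1\tau_2(\mu-b)^2,\qquad p_1+p_2-b-p_1^{(3)}=\tau_1\tau_2(\mu-b).$$
If the second quantity is zero, then $\mu=b$. Otherwise $\mu-b$ is the ratio of the two, a form of Aitken's extrapolation [4]. ∎

By Theorem 1, level 3 is the lowest level at which zero regret is possible.

## 5 Conclusion and Discussion

For two c.i.i.d. forecasters, the value of the peer expectation is now known exactly. The hardest instance is a pair of structures that share one report, one with binary signals and one with three.

**Different Distributions.** The exact regret for non-identical forecasters remains open. It lies between 0.001544 and Kong's numerical estimate of 0.00255. Our upper bound does not extend to this setting, because distinct forecasts no longer reveal the prior.

## A Additional Proofs

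### A.1 Coordinates and a Convexity Lemma

Let the log-odds of $b,\mu,\mu'$ be $2r$, $2M=2(r+s)$ and $2(r+s')$, where $0<s<s'$. Then $2z-1=\tanh(r-s)$ and $\kappa=\sinh^2s/\cosh^2r$. Also
$$U=\frac{2\cosh r\cosh(s'-r)}{\sinh(s'-s)}\sqrt{\frac{\cosh(s-r)}{\cosh(s+r)}},$$
$$V=\frac{2\cosh(s-r)\cosh(s+r)\sinh s'\sqrt{\cosh(s'-r)\cosh(s'+r)}}{\cosh r\,\sinh s\,\sinh(s'-s)}.$$

For algebraic estimates, put
$$h=\tanh r,\quad t=\tanh s,\quad g=\coth s',\quad m=2\mu-1,\quad \gamma=\sqrt{1-h^2},\quad \xi=\sqrt{g^2-1}.$$
Then $1<g<1/t$, and $\Psi:=\sqrt{K'}=\sqrt{1+\gamma^2/\xi^2}$. Moreover,
$$U=\frac{2(1-ht)(g-h)}{\gamma^2\sqrt K(1-tg)},\qquad V=\frac{2G\Psi}{t(1-tg)},\qquad G:=\frac{1-h^2t^2}{\gamma^2}=1+\frac{(m-t)^2}{1-m^2}.\tag{6}$$
Cauchy–Schwarz gives $g\Psi\ge1+\gamma$. Expanding the square and using $A^2\xi^2+B^2\gamma^2/\xi^2\ge2\gamma AB$, we get
$$(Ag+B\Psi)^2\ge(A+B)^2+4\gamma AB\qquad(A,B\ge0).\tag{7}$$

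**Lemma 10.** *Let $0<\lambda\le\frac14$, $0.4\le\alpha\le0.5$ and $\nu\ge-\lambda/4$. Every critical point of*
$$F(r,s,s')=\lambda\log U+\lambda\alpha\log\kappa+(1-\lambda)\log V+\nu M$$
*is a global minimum.*

**Proof.** Write $\operatorname{lc}=\log\cosh$ and $\operatorname{ls}=\log\sinh$. Up to a constant,
$$\begin{aligned}F={}&e_1\operatorname{lc}(s-r)+e_2\operatorname{lc}(s+r)-e_0\operatorname{lc}r+\tfrac{1+\lambda}2\operatorname{lc}(s'-r)+\tfrac{1-\lambda}2\operatorname{lc}(s'+r)\\&+(1-\lambda)\operatorname{ls}s'-\omega\operatorname{ls}s-\operatorname{ls}(s'-s)+\nu(r+s),\end{aligned}$$
where $e_1=1-\frac\lambda2$, $e_2=1-\frac{3\lambda}2$, $e_0=1-2\lambda+2\lambda\alpha\in[e_2,1-\lambda]$, and $\omega=1-\lambda-2\lambda\alpha\ge\frac12$. Let $\Omega$ be the convex set $\{e^{2s}\le3,\ s'\ge3s/2\}$.

*Step 1: $F$ is convex on $\Omega$.* Take second derivatives in a direction $(\dot r,\dot s,\dot s')$. By Cauchy–Schwarz, the first two terms contribute at least
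$$\frac{4\dot r^2}{\cosh^2(s-r)/e_1+\cosh^2(s+r)/e_2}\ge\frac{4\dot r^2}{\cosh^2r\,\big(1/(3e_1)+3/e_2\big)}\ge\frac{e_0\dot r^2}{\cosh^2r}.$$
For the first inequality, write $\cosh(s\pm r)=\cosh r\,(\cosh s\pm h\sinh s)$ and maximize over $h\in[-1,1]$ and $e^{2s}\le3$. The second uses $e_0\le e_1$ and $e_0\le1.2e_2$. This compensates for the term $-e_0\operatorname{lc}r$.

Likewise, $-\omega\operatorname{ls}s-\operatorname{ls}(s'-s)$ contributes at least
$$\frac{\dot s'^2}{2\sinh^2s+\sinh^2(s'-s)}\ge\frac{\dot s'^2}{\sinh^2s'}.$$
Here we used $\sinh(xs')\le x\sinh s'$ for $x\in[0,1]$, and $2x^2+(1-x)^2\le1$ for $0\le x\le\frac23$. This compensates for $(1-\lambda)\operatorname{ls}s'$. The remaining terms are convex.

*Step 2: outside $\Omega$, $F$ strictly decreases along a path into $\Omega$.* Suppose $e^{2s}>3$, that is, $t>\frac12$. Then $2\tanh(|r|+s)-\tanh|r|\ge1$. Differentiate in the direction $(\operatorname{sign}r,1,0)$. The lc terms contribute at least

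- $e_2-(e_0-e_2)-\lambda$ if $r>0$;
- $e_1$ if $r<0$;
- $(e_1+e_2)/2$ if $r=0$.

Each is at least $1-3\lambda$. The ls terms contribute at least $1-2\omega$, and the linear term at least $-\lambda/2$. The total is at least $\lambda(4\alpha-\frac32)>0$. Moving against these directions therefore lowers $F$ until $e^{2s}=3$.

If $e^{2s}\le3$ and $s'<3s/2$, then $s'<1$ and
$$\partial_{s'}F\le1+\coth s'-\coth(s'/3)\le2-2/s'<0.$$
So increasing $s'$ lowers $F$ until we reach $\Omega$.

Thus all critical points lie in $\Omega$, and $\inf F=\inf_\Omega F$. Step 1 finishes the proof. ∎

**Certificates.** A *certificate* is a triple $(\lambda,\alpha,\nu)$ as in Lemma 10, together with a critical point of $F$. Put
$$w=\big(\lambda(1-\alpha),\ \lambda\alpha,\ 1-\lambda\big),\qquad \rho_w=\frac{w_2}{w_2+w_3}.$$
At the critical point, let $M_0$ be the value of $M$, and let
$$\Phi_0=\Big(\frac U{w_1}\Big)^{w_1}\Big(\frac{\kappa U}{w_2\rho_w}\Big)^{w_2}\Big(\frac V{w_3(1-\rho_w)}\Big)^{w_3}.$$
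At an arbitrary point, let $u=(U,\kappa U/\rho,V/\tau)/\Phi$, a probability vector. Writing KL for relative entropy, Lemma 10 gives
$$\log\Phi\ge\log\Phi_0-\nu(M-M_0)+\mathrm{KL}(w\|u)+(w_2+w_3)\,\mathrm{KL}(\rho_w\|\rho).\tag{8}$$

A certificate also bounds the error of the cap. Suppose $z-z'-\varepsilon(b-z')\sqrt{K'}/d=\varepsilon Z/\sqrt K$ with $Z>0$. Then $\mu'>\mu$. Dividing by $\varepsilon(z-z')$ and applying AM–GM gives
$$\Phi_*=ZU+\frac V\tau\ge\Big(\frac{ZU}\lambda\Big)^\lambda\Big(\frac V{(1-\lambda)\tau}\Big)^{1-\lambda}.$$
Bound $U^\lambda\kappa^{\lambda\alpha}V^{1-\lambda}$ from below by Lemma 10 and solve for $Z$. This shows that $z-a_{\rm cap}$ is $(\alpha,\eta(M)\varphi_w(\rho))$-small at $\mu$, where
$$\eta(M)=\Big(\frac{\Phi_*e^{\nu(M-M_0)}}{\Phi_0}\Big)^{1/\lambda},\qquad \varphi_w(\rho)=\exp\Big(-\frac{w_2+w_3}{\lambda}\mathrm{KL}(\rho_w\|\rho)\Big)\le1.\tag{9}$$

At a given point, the equations $\nabla F=0$ are linear in $(\lambda,\lambda\alpha,\nu)$. The equation $\partial_{s'}F=0$ gives $\lambda$, then $\partial_sF=\partial_rF$ gives $\lambda\alpha$, and finally $\partial_rF=0$ gives $\nu$. Table 2 lists the four certificates we use. The first row is exact and defines the others, which are rounded.

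| | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $(h,t,1/g)$ | (.197, .273, .732) | (.15, .266, .725) | (−.11, .228, .694) | (−.54, .247, .687) |
| $U$ | 3.53655 | 3.67983 | 4.66856 | 9.74841 |
| $\kappa$ | .077406 | .074430 | .054171 | .046027 |
| $V$ | 17.60328 | 17.50736 | 18.30189 | 22.40170 |
| $\lambda$ | .233899 | .232880 | .234303 | .118113 |
| $\alpha$ | .41069 | .40463 | .40388 | .47262 |
| $\nu$ | −.001233 | .049867 | .352268 | .856141 |
| $M_0$ | .47971 | .42369 | .12163 | −.35194 |
| $\Phi_0$ | 25.80383 | 25.83841 | 27.4285 | 32.9657 |

*Table 2: Four certificates.*

### A.2 Proof of Claim 2

The point of certificate 1, with $\rho=0.111$, has $\Phi<25.804$. Consider any point with $\Phi\le25.804$.

By (8), certificate 2 forces $M\ge0.45$. Certificate 1 then gives $M\le0.49$ and $\Phi>25.80285$. It also shows that its two KL terms in (8) sum to less than $4.5\cdot10^{-5}$.

Write $u=(\lambda'(1-\alpha'),\lambda'\alpha',1-\lambda')$, so that $\mathrm{KL}(w\|u)=\mathrm{KL}(\lambda\|\lambda')+\lambda\,\mathrm{KL}(\alpha\|\alpha')$. We use Pinsker's inequality for these two terms. For the term in $\rho$, where $\rho_w\approx0.11142$, we use
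$$\mathrm{KL}(x\|y)=\int_x^y\frac{\sigma-x}{\sigma(1-\sigma)}\,d\sigma\ge\frac{(x-y)^2}{2R(1-R)},\qquad R=\max(x,y)\le\tfrac12.\tag{10}$$
The result is
$$0.229\le\lambda'\le0.239,\qquad0.4\le\alpha'\le0.421,\qquad0.108\le\rho\le0.115.\tag{11}$$

Since $\kappa=\rho\alpha'/(1-\alpha')\in[0.072,0.084]$ and $\mu\in[0.71,0.728]$, we get $0.119\le\mu-b\le0.132$ and $0.578\le b\le0.609$. In particular, $\mu-b\ge\rho\mu$. By (6), $V\to\infty$ as $g\to1$ or $tg\to1$. So the set $\{\Phi\le25.804\}$ is compact, and the infimum is attained.

Finally, $g<3$. Otherwise (6) gives $V\ge2/(t(1-3t))\ge24$, and hence $\Phi>26$. Therefore
$$b(\mu'-b)/\mu'=2v/(1+g)>0.119>(1-\rho)(\mu-b).\qquad∎$$

### A.3 Proof of Claim 4

Let
$$\tilde V=\frac{(b-z)\sqrt K+(b-z')\sqrt{K'}}{(\mu-b)(z-z')}=V+\frac{2J}{1-tg},\qquad J=\frac{(1+ht)(g-h)\sqrt K}{\gamma^2}.$$
The desired inequality follows if $\varepsilon\tilde V\ge\tau$ for all $\mu'>\mu$. So it suffices to prove $\tilde V\ge2\Lambda$, with $\Lambda=10$ in general and $\Lambda=12.905$ when $|m|\ge0.9$.

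We first show
$$J\ge(g+\xi)/2\qquad\text{and}\qquad J\ge(1+t)/2.$$
For $h\le0$, we have $(1+ht)(g-h)\ge g-h^2\ge g\gamma^2$, so $J\ge g$. For $h\ge0$, use $J\ge(g-h)/\gamma^2\ge(g+\xi)/2$ and $J\ge(1+ht)/(1+h)\ge(1+t)/2$.

Suppose $\tilde V<2\Lambda$. By (6) and then (7),
$$\Lambda tg+G\Psi/t+J<\Lambda,\qquad \Big(t+\frac G{\Lambda t}\Big)^2+\frac{4\gamma G}\Lambda<\Big(1-\frac J\Lambda\Big)^2.\tag{12}$$
Note that $G\ge1$ and $\gamma G=\gamma t^2+(1-t^2)/\gamma$.

*If $t^2\ge\frac12$,* then $\gamma G\ge2(1-t^2)$. The left side of the second inequality in (12) is at least $t^2+2/\Lambda+8(1-t^2)/\Lambda\ge\frac12+6/\Lambda>0.96$. Its right side is below $0.93$, a contradiction.

So $t^2<\frac12$, and hence $\gamma G\ge1$.

*If $\Lambda=10$,* use $\Psi\ge\gamma g/\xi$ to get $Gg\Psi\ge\xi+1/\xi$. Since $g\ge0.8+0.6\xi$, the first inequality in (12) and AM–GM give
$$\sqrt{40(\xi+1/\xi)}<9.6-0.8\xi.$$
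This forces $\xi<2$, and squaring then gives $54\xi+40/\xi<92.16$. But the left side is at least $2\sqrt{2160}>92.9$.

*If $\Lambda=12.905$ and $|m|\ge0.9$,* then $G\ge(1-1.8t+t^2)/0.19$. Since $G<\Lambda t$ by (12), we get $t>0.2$ and $J\ge0.6$. With $k=1/(0.19\Lambda)$,
$$t+G/(\Lambda t)\ge2\sqrt{k(1+k)}-1.8k>0.78.$$
But $0.78^2+4/\Lambda>0.918>(1-0.6/\Lambda)^2$, contradicting (12). ∎

### A.4 Proof of Claim 5

**Part 1.** At the minimizer of $\Phi$, take $w=u$ and $\nu=0$. The equation $\nabla\Phi=0$ says that the point is critical for $F$ and that $\rho_w=\rho_0$. By (11) this is a certificate. It has $\Phi_0=\Phi_*$, so $\eta\equiv1$ in (9). Set $\varphi=\varphi_w$.

By (11), $(w_2+w_3)/\lambda\ge3.58$. Hence (10) gives $\varphi^2\le e^{-20.5\delta^2}$, and $\varphi^2\le e^{-35\delta^2}$ if $\rho\le\rho_0$. Now use $\delta\le0.117$ and $1-e^{-x}\ge x(1-x/2)$.

**Part 2.** Here $0\le M\le0.436$, and the prior $1-\mu$ corresponds to $-M$. Let $\eta_j$ be the function (9) for certificate $j$. We choose $\eta_L$ and $\eta_R$ as follows.

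| Range of $M$ | $\eta_L$ | $\eta_R$ | Upper bounds on $\eta_L^2+\eta_R^2$ at the endpoints |
|---|---|---|---|
| $[0,\,0.2]$ | $\eta_3(M)$ | $\eta_3(-M)$ | 0.824, 0.978 |
| $[0.2,\,0.25]$ | $\eta_3(M)$ | $\eta_4(-M)$ | 0.895, 0.943 |
| $[0.25,\,0.436]$ | $\eta_2(M)$ | $\eta_4(-M)$ | 0.988, 0.999 |

The bounds use $\Phi_*<25.804$. On each interval, $\eta_L^2+\eta_R^2$ is a sum of exponentials in $M$ and so is convex. It is therefore below 1 throughout. Also $\eta_R\le\max\{\eta_3(0),\eta_4(-0.2)\}<0.65$.

**Part 3.** Here $h<m\le-0.41$. Suppose $z-z'-\varepsilon(b-z')\sqrt{K'}/d=E\sqrt{\kappa/K}$ with $E>0$. It suffices to show $E\le1.1(0.108-\rho)_+$, since $1.1/(2\varepsilon)<14.2$.

Dividing by $z-z'$ gives $1=E\sqrt\kappa\,U+\varepsilon V/\tau$. Since $\kappa/K\ge t^2\gamma^2$ and $2/\gamma\ge2.19$, (6) yields
$$1\ge(1+2.19E)\,tg+\frac{2\varepsilon G\Psi}{\tau t}.$$
Let $\theta=\max\{1,\tau/0.892\}\le1.122$, and suppose $1+2.19E\ge\theta^2$. With $y=\sqrt{1-t^2}$,
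$$G\ge\frac{1+0.82t+t^2}{0.8319},\qquad\gamma G=\frac y{\sqrt{1-m^2}}\Big(2-\frac{y^2}{1+|m|t}\Big).$$
Since $2\varepsilon/\tau\ge0.08688/\theta$, inequality (7) gives $1\ge X^2+0.381\,Y$, where
$$X=\theta^2t+\frac k\theta\Big(\frac1t+0.82+t\Big),\qquad k=0.1044,\qquad Y=y\Big(2-\frac{y^2}{1+0.41t}\Big).$$
Each of the following cases contradicts this.

- *$t\le0.23$.* Here $Y\ge1$, and $X$ decreases in $t$. So $X\ge0.23\theta^2+0.5635/\theta\ge0.789$ by AM–GM, and $0.789^2+0.381>1$.
- *$0.23\le t\le0.7$.* Here $Y\ge2y-y^3/1.0943\ge1.095$, by concavity in $y\in[0.714,0.974]$. Also $X\ge2\sqrt{k\theta+k^2/\theta^2}+0.82k/\theta$. This increases in $\theta\ge1$, so $X\ge0.7647$. Finally, $0.7647^2+0.381\cdot1.095>1$.
- *$t\ge0.7$.* Here $X\ge0.7\theta^2+0.307/\theta>1$.

Hence $2.19E<\theta^2-1\le2.122(0.108-\rho)_+/0.892$, as required. ∎

### A.5 Proof of Claim 6

For $\mu\le0.95$, the definition of $\hat\mu$ gives $|\hat\mu-\mu|\le(\mu-b)|\rho-\hat\rho|/(1-\hat\rho)$. By (2),
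$$\sqrt K\,|a_{\rm prox}-z|\le D\sqrt\kappa\,\frac{|\rho-\hat\rho|}{1-\hat\rho},\qquad D=\frac{v^2}{\sqrt{N(b,\mu)}\,N(b,\hat\mu)}.$$
For $\alpha\in[0.4,0.5]$, we have $\sqrt\kappa\le\kappa^\alpha\max(1,\kappa)^{0.1}$ and $c_\alpha\rho^\alpha\le0.5102\rho^{0.4}$. So it suffices that $\zeta$ bound
$$13.167\,D\max(1,\kappa)^{0.1}\,\rho^{0.4}\,\frac{|\rho-\hat\rho|}{1-\hat\rho}.\tag{13}$$

*Suppose $b\le\frac12$.* Then $N(b,\cdot)$ is nondecreasing and $N(b,b)=v$, so $D\le\sqrt v\le\frac12$. If $\mu\le\frac12$, then $\kappa\le1$, and (13) is at most $7.44\rho^{0.4}\delta\le0.48$. For $\alpha=\frac12$, using $c_\alpha\rho^\alpha=\sqrt\rho/2$ instead gives $7.3\sqrt\rho\,\delta$. In general $\kappa\le19$, so (13) is at most $0.48\cdot19^{0.1}<0.65$.

*Suppose $b>\frac12$.* On $(0,0.225]$, the function $\rho^{0.4}|\rho-\frac16|$ is largest at $\rho=\frac1{21}$. So (13) is at most $0.557\,D\max(1,\kappa)^{0.1}$. Now $N(b,x)$ decreases in $x$, and $N(b,x)\ge2v\sqrt{x(1-x)}$ by AM–GM.

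If $\mu\le0.705$, then $\hat\mu\le0.75$ and $\kappa<1$. Hence $D\le0.63$, and (13) is below $0.65$.

If $\mu\le0.95$, then $v/N(b,\hat\mu)\le2.295$. Hölder's inequality gives $N(b,0.95)/v^2\ge(0.05^{1/3}+0.95^{1/3})^3$. Together with $N(b,\mu)\ge0.0475K$, this yields
$$v/\sqrt{N(b,\mu)}\le\min\{0.637,\ 1.148/\sqrt{1+\kappa}\}.$$
Use the first bound for $\kappa\le2.25$ and the second otherwise. Then $D\max(1,\kappa)^{0.1}\le1.59$, and (13) is below $0.89$. ∎

### A.6 Proof of Proposition 8

**Upper bound.** Extreme or distinct forecasts allow optimal aggregation, as in Definition 3. When all agents report $(b,p)$, apply Bayes' rule with prior $p$. This is exact if $b=\mu$. By symmetry, it suffices to bound the regret from $0<b<\mu$.

Let $x=\Pr[f=b\mid W=1]$, $y=\Pr[f=b\mid W=0]$, and $O(b)=b/(1-b)$. Put $\ell=x/y=O(b)/O(\mu)$ and $\hat\ell=O(b)/O(p)\in[\ell,1)$. The optimal forecast $z$ and the output $a$ have odds $O(b)\ell^{n-1}$ and $O(b)\hat\ell^{\,n-1}$.

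From $q(b)v\le\tau\mu(1-\mu)$ we get $yb\le\tau\mu$. Hence $\tau\ge x$, and $p\le b+\tau\mu\le\tau\mu(1+1/y)$. Therefore
$$\frac{1-\hat\ell}{1-\ell}=\frac{\tau\mu}p\ge\max\Big\{x,\frac y{1+y}\Big\}.$$
It follows that $\hat\ell-\ell\le(1-x)^2$ and $y\hat\ell\le(1+x)/2$.

The probability $P$ that all agents report $b$ satisfies $P(1-z)=(1-\mu)y^n$. Also $a-z=a(1-z)\big(1-(\ell/\hat\ell)^{n-1}\big)$ and $(1-\mu)a\le\ell\hat\ell^{\,n-1}$. Since $\ell\ge x$,
$$P(a-z)^2\le x\Big(\frac{1+x}2\Big)^{n-1}\min\Big\{1,\frac{(n-1)(1-x)^2}x\Big\}^2\le x\max\Big\{\Big(\frac34\Big)^{n-1},\frac{301}{(n-1)^2}\Big\}.$$
The last step treats $x\le\frac12$ and $x\ge\frac12$ separately, using $(1+x)/2\le e^{-(1-x)/2}$ in the second case. The values $x$ sum to at most 1 over $b$, so the regret is $O(n^{-2})$.

**Lower bound.** Let each signal either reveal $W$ or give the forecast $\frac12$. The latter has probability $y$ given $W=0$ and $y-1/n$ given $W=1$, and the prior odds are $y/(y-1/n)$. For every $y$, an agent who forecasts $\frac12$ has peer expectation $\frac12+\frac1{4n}$.

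Take $y=1$ and $y=1-1/n$. In both structures, all agents forecast $\frac12$ with probability at least $(1-2/n)^n=\Omega(1)$. The optimal odds are then $(1-\frac1n)^{n-1}$ and $(1-\frac1{n-1})^{n-1}$ respectively. Both tend to $1/e$, and they differ by $\Theta(1/n)$. So (5) gives regret $\Omega(n^{-2})$. ∎
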